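# A short proof of Latrémolière's criterion for bounded-Lipschitz metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latrémolière characterized the seminorms on a separable, possibly non-unital C\*-algebra whose bounded-Lipschitz metric induces the weak\* topology on the state space. We prove the full theorem in about a page. The main step is an explicit continuous affine map from the compact quasi-state space into the state space. It replaces the original analysis of spectral projections and corners in the bidual by a single inequality. The proof also shows that the main equivalence holds without separability.

## 1. The theorem

Let $A\neq 0$ be a C\*-algebra. Let $S$ be its state space and $Q$ the set of positive functionals of norm at most one, both with the weak\* topology. States are extended normally to $A^{**}$, whose unit is $1$. For $K\subseteq S$ put
$$p_K(a)=\sup_{\varphi\in K}|\varphi(a)|.$$
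A positive element $h\in A$ is *strictly positive* if $\varphi(h)>0$ for all $\varphi\in S$.

Fix a set $B\subseteq A$ of self-adjoint contractions with dense linear span, and put
$$d(\varphi,\psi)=\sup_{a\in B}|\varphi(a)-\psi(a)|\qquad(\varphi,\psi\in S).$$
Since $B$ has dense span and states have norm one, $d$ is a metric, and $d$-convergence implies weak\* convergence.

The main example is $B_L=\{a: L(a)\le 1,\ \|a\|\le 1\}$, where $L$ is any seminorm on a dense subspace of the self-adjoint part of $A$. In that case $d$ is the bounded-Lipschitz metric $d_L$.

**Theorem** (Latrémolière [2, Theorems 2.6 and 4.1]). *If $A$ is separable, the following are equivalent.*

* **(a)** *The metric $d$ induces the weak\* topology on $S$.*
* **(b)** *$B$ is totally bounded for $p_K$, for every compact $K\subseteq S$.*
* **(c)** *$bBc$ is totally bounded in norm for all $b,c\in A$.*
* **(d)** *$hBh$ is totally bounded in norm for some strictly positive $h\in A$.*
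* **(e)** *There is a sequence of self-adjoint elements $e_n\in A^{**}$ such that each $e_nBe_n$ is totally bounded in norm and*
$$\lim_{n\to\infty}p_K\big((1-e_n)^m\big)=0\quad\text{for all compact }K\subseteq S\text{ and all integers }m\ge1.\tag{1}$$

Self-adjointness of the $e_n$ is tacit in [2], where it is used in the proof of Proposition 3.9. The appendix shows that it cannot be omitted. We do not assume that the $e_n$ are positive or contractive.

### Previous work

The unital case is due to Rieffel [7, Theorems 1.8 and 1.9]. The general case is due to Latrémolière [2]. It is restated for general sets $B$ in [3, Theorem 1.1], surveyed in [4], and taken as the starting point of [5]. The proof in [2] is the only earlier proof I know.

The difficulty is that $S$ need not be compact. Arzelà–Ascoli gives (b), but one must then find compact sets of states that control norms in $A$. In [2] this takes four steps:

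1. Compress $A$ by spectral projections $h_n\in A^{**}$ of a strictly positive element $h$.
2. Embed the state spaces of the corners $h_nAh_n$ in $S$, and compare the resulting topologies on bounded sets (Theorem 3.13).
3. Pass from the $h_n$ to $h$ by approximation (Lemma 3.16 and Theorem 3.17).
4. Pass from $h$ to arbitrary $b,c$ using a result on the strict topology (Lemma 3.14).

### What is new

Lemma 1 below, followed by polarization, replaces these four steps. For any contraction $b$, it gives a single explicit compact set $K\subseteq S$ such that $\|b^*ab\|\le 2p_K(a)$ for every self-adjoint $a$. There is no limit, error term or boundedness assumption.

The resulting proof needs no spectral projections, tightness of measures, or inductive or strict topologies. The bidual appears only because statement (e) mentions it. Section 3 shows that (a), (b) and (c) are equivalent for every C\*-algebra.

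The device in Lemma 1 is to assign missing mass to a fixed state. This is the familiar way of making a completely positive contraction unital; what is new is its use here. The connection between continuity on $S$ and two-sided multiplication by $A$ goes back to Akemann and Pedersen's work on quasi-multipliers [1]. The remaining steps, based on Arzelà–Ascoli, Cauchy–Schwarz, Dini's theorem and finite nets, are adapted from [2, 7] and are given in full.

### Background

Besides those classical theorems and the GNS construction, we use only the following facts [6, Chapter 3].

* $Q$ is compact, and $\|a\|=\sup_{\varphi\in Q}|\varphi(a)|$ for self-adjoint $a\in A$.
* A positive functional $\varphi$ has norm $\lim\varphi(u_\lambda)$, for any approximate unit $(u_\lambda)$. Hence the norm is additive on positive functionals, and $\|\varphi(b^*\cdot b)\|=\varphi(b^*b)$.
* If $A$ is separable, then $S$ is metrizable and $A$ has a strictly positive element.

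## 2. The proof

**Lemma 1.** *For each $b\in A$ with $\|b\|\le1$ there is a compact set $K\subseteq S$ such that*
$$\|b^*ab\|\le 2p_K(a)\quad\text{for all self-adjoint }a\in A.$$

*Proof.* Fix a state $\omega$. For $\varphi\in Q$ define
$$T\varphi=\varphi(b^*\cdot b)+\big(1-\varphi(b^*b)\big)\,\omega .$$
The two summands are positive and their norms add up to $1$, so $T\varphi$ is a state. The map $T$ is weak\* continuous. Thus $K=T(Q)$ is a compact subset of $S$, and it contains $T0=\omega$. Therefore
$$|\varphi(b^*ab)|\le|(T\varphi)(a)|+|\omega(a)|\le 2p_K(a).$$
Take the supremum over $\varphi\in Q$. ∎

**Lemma 2.** *Let $K\subseteq S$ be any subset and let $0<\varepsilon\le1$. If $e\in A^{**}$ is self-adjoint and $p_K((1-e)^2)\le\varepsilon^2$, then*
$$p_K(a)\le\|eae\|+3\varepsilon\|a\|\quad\text{for all }a\in A^{**}.$$

*Proof.* With $f=1-e$ we have $a=eae+fa+af-faf$. For $\varphi\in K$, Cauchy–Schwarz bounds $|\varphi(fa)|$ and $|\varphi(af)|$ by $\varepsilon\|a\|$, and bounds $|\varphi(faf)|$ by $\varepsilon^2\|a\|$. ∎

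*Proof of the theorem.*

**(a) ⇒ (b).** The functions $\varphi\mapsto\varphi(a)$, for $a\in B$, are bounded by $1$ and are $1$-Lipschitz on the compact metric space $(K,d)$. Apply Arzelà–Ascoli.

**(b) ⇒ (c).** Apply Lemma 1 to differences of elements of $B$. After scaling, it shows that $x^*Bx$ is totally bounded for every $x\in A$. The polarization identity
$$bac=\frac14\sum_{k=0}^3 i^k\,(c+i^kb^*)^*\,a\,(c+i^kb^*)$$
then places $bBc$ in a sum of four totally bounded sets.

**(c) ⇒ (d).** Take $b=c$ strictly positive.

**(d) ⇒ (e).** Scale $h$ so that $\|h\|\le1$, and put
$$e_n=1-(1-h)^n=g_nh=hg_n\in A,\qquad\text{where } g_n=\sum_{j=0}^{n-1}(1-h)^j.$$
Then $e_nBe_n=g_n(hBh)g_n$ is totally bounded.

Let $\pi$ be the GNS representation of a state. Every unit vector defines a state, so $\pi(h)$ is injective and hence has dense range. Since $\|(1-h)^nh\|\to0$, the contractions $(1-\pi(h))^n$ tend strongly to $0$. Thus the continuous functions
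$$\varphi\mapsto1-\varphi(e_n)=\varphi\big((1-h)^n\big)$$
decrease pointwise to $0$ on $S$. By Dini's theorem they converge uniformly on compact sets. This gives (1), because $(1-e_n)^m=(1-h)^{nm}$.

**(e) ⇒ (a).** Since $S$ is metrizable, it suffices to show that weak\* convergence $\varphi_k\to\varphi$ in $S$ implies $d(\varphi_k,\varphi)\to0$. The set $K=\{\varphi,\varphi_1,\varphi_2,\dots\}$ is compact. Given $0<\varepsilon\le1$, choose $e=e_n$ with $p_K((1-e)^2)\le\varepsilon^2$.

There is a finite set $F\subseteq B$ such that each $a\in B$ has some $a'\in F$ with $\|e(a-a')e\|\le\varepsilon$. Since $\|a-a'\|\le2$, Lemma 2 gives $p_K(a-a')\le7\varepsilon$. Hence
$$d(\psi,\varphi)\le14\varepsilon+\max_{a'\in F}|\psi(a')-\varphi(a')|\qquad(\psi\in K).\tag{2}$$
It follows that $\limsup_k d(\varphi_k,\varphi)\le14\varepsilon$. As $\varepsilon$ was arbitrary, the theorem is proved. ∎

## 3. Two consequences of the proof

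**Corollary 3.** *Conditions (a), (b) and (c) are equivalent for every C\*-algebra, separable or not.*

*Proof.* The proofs of (a) ⇒ (b) ⇒ (c) did not use separability. Assume (c), and fix $\varphi\in S$ and $0<\varepsilon\le 1$. Choose $e\in A$ with $0\le e\le1$ and $\varphi(e)>1-\varepsilon^2$. Then
$$K=\{\psi\in S:\psi(e)>1-\varepsilon^2\}$$
is a weak\* neighbourhood of $\varphi$. Since $(1-e)^2\le1-e$, Lemma 2 applies to $K$. Since $eBe$ is totally bounded, (2) follows as before. Thus $d(\psi,\varphi)\le15\varepsilon$ for all $\psi$ in a weak\* neighbourhood of $\varphi$. ∎

The seminorms $p_K$, for compact $K\subseteq S$, define what [2] calls the *weakly uniform topology* on $A$. The two lemmas also give the main theorem of [2] about this topology.

**Corollary 4** ([2, Theorem 3.17]). *If $h\in A$ is strictly positive, then $\|h(a-a')h\|$ metrizes the weakly uniform topology on every bounded subset of $A$.*

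*Proof.* We may assume $\|h\|\le1$. Lemma 1, applied to real and imaginary parts, gives a compact $K_0\subseteq S$ with
$$\|hah\|\le4p_{K_0}(a)\qquad(a\in A).$$
Conversely, let $K\subseteq S$ be compact and $0<\varepsilon\le1$. For large $n$, Lemma 2 applies to the element $e_n=g_nh$ constructed above. Since $\|g_n\|\le n$, it gives
$$p_K(a)\le n^2\|hah\|+3\varepsilon\|a\|\qquad(a\in A).$$
So the two topologies have the same bounded convergent nets, with the same limits. ∎

## Appendix. Self-adjointness in (e) is necessary

This appendix is not used above. It shows that stating self-adjointness explicitly does not weaken the theorem of [2]: without it, (e) ⇒ (a) is false, even for $B=B_L$.

On $\mathbb C^3$, with first basis vector $\delta$, let
$$r=\begin{pmatrix}1&0&1\\1&0&1\\0&0&0\end{pmatrix},\qquad s=\begin{pmatrix}1&0&0\\0&0&-1\\0&-1&0\end{pmatrix}.$$
Then $r^2=r$, $\|r\|=2$, $\langle r\delta,\delta\rangle=1$ and $rsr=0$. The matrix $s$ is a self-adjoint unitary fixing $\delta$.

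For $n\ge1$, embed $H_n=(\mathbb C^3)^{\otimes n}$ in $H_{n+1}$ by $\xi\mapsto\xi\otimes\delta$. Let $H$ be the completion of the union, and let $P_n$ be the projection onto $H_n$. Define $u_n=s^{\otimes n}$ on $H_n$ and $e_n=1_{H_n}\otimes r$ on $H_{n+1}$, and extend both by zero on the orthogonal complements. For $k>n$, the operator $u_k$ agrees with $u_{n+1}$ on $H_{n+1}$. Hence
$$e_n^2=e_n,\qquad P_n(1-e_n)P_n=0,\qquad e_nu_ke_n=0\quad(k>n).$$

Let $A=C(\mathbb N\cup\{\infty\},\mathcal K(H))$, and regard $P_n$ and $e_n$ as constant functions. The projections $P_n$ form an increasing approximate unit, so Dini's theorem gives $p_K(1-P_n)\to0$ for compact $K\subseteq S$. Apply Lemma 2 with $e=P_n$ and $a=(1-e_n)^m=1-e_n$, which has norm at most $3$. This shows that $(e_n)$ satisfies (1).

For self-adjoint $a\in A$ put
$$L(a)=\sup_{k>n\ge1}\ k\,\big\|e_n\big(a(k)-a(\infty)\big)e_n\big\|.$$
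This seminorm is finite on eventually constant sequences, so it is densely defined. For fixed $n$, the set $e_nB_Le_n$ consists of uniformly bounded sequences in a finite-dimensional space, and their $k$-th terms lie within $1/k$ of their limits for $k>n$. It is therefore totally bounded. So every requirement of (e) holds except self-adjointness.

Now let $a_k\in A$ equal $u_k$ at $k$ and $0$ elsewhere. Then $L(a_k)=0$ and $\|a_k\|=1$, so $a_k\in B_L$. The states $\varphi_k(a)=\langle a(k)\delta,\delta\rangle$ converge weak\* to $\varphi_\infty$, but
$$d_L(\varphi_k,\varphi_\infty)\ge\varphi_k(a_k)-\varphi_\infty(a_k)=1.$$
Thus (a) fails.
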